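# Dehaye's theorem on joint moments by one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dehaye proved that the limiting joint moments of the characteristic polynomial of a random unitary matrix and its derivative are rational functions of the exponent, up to a Barnes factor. The denominator is explicit, and the numerator is even, monic and integral. We derive this theorem, for all admissible complex exponents, from a first-order recursion obtained by one integration by parts on $\mathrm U(N)$. We also prove Dehaye's conjecture on the numerators of the absolute moments.

## 1. Introduction

Let $U\in \mathrm U(N)$ be Haar distributed, with eigenangles $\theta_j$, and let $Z_U(\theta)=\prod_j(1-e^{\mathrm i(\theta_j-\theta)})$. For an integer $r\ge0$ and complex $k$ with $\operatorname{Re}2k>r-1$, put

$$
\mathcal M_N(2k,r)=\mathbb E\left[|Z_U(0)|^{2k}\Big(\frac{Z_U'(0)}{Z_U(0)}\Big)^{r}\right],\qquad
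\mathcal M(2k,r)=\lim_{N\to\infty}\frac{\mathcal M_N(2k,r)}{N^{k^2+r}} .
$$

Let $g(k)=G(k+1)^2/G(2k+1)$, where $G$ is the Barnes function, and let

$$
Y_r(u)=\prod_{\substack{1\le a\le r-1\\ a\text{ odd}}}(u^2-a^2)^{\alpha_a(r)},\qquad
\alpha_a(r)=\left\lfloor\frac{-a+\sqrt{a^2+4r}}2\right\rfloor .
$$

The box $(i,j)$ of a Young diagram $\lambda$ has *content* $c=j-i$. The number of standard tableaux of shape $\lambda$ is $f_\lambda$.

**Theorem 1** (Dehaye [D08]). *For $\operatorname{Re}2k>r-1$ the limit exists, and*

$$
\mathcal M(2k,r)=\Big(-\frac{\mathrm i}2\Big)^r g(k)\,\frac{X_r(2k)}{Y_r(2k)},\tag{1}
$$

*where $X_r$ is an even monic polynomial with integer coefficients and $\deg X_r=\deg Y_r$. In particular, (1) continues $\mathcal M(2k,r)$ meromorphically to all $k\in\mathbb C$. Explicitly,*

$$
\frac{X_r(u)}{Y_r(u)}=\sum_{\lambda\vdash r}\frac{f_\lambda^2}{r!}\prod_{\square\in\lambda}\frac{u-2c(\square)}{u-c(\square)} .\tag{2}
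$$

As in [D08], the fraction is not asserted to be in lowest terms. Dehaye's statement also refers to an analogue for absolute moments and to two determinantal forms of (2). These are derived in Section 3.

### Previous proofs

The structure (1) was found experimentally by Hughes. The proof in [D08] uses the Murnaghan–Nakayama rule, Borodin's filled structures, the El-Samra–King formula and hypergeometric summation. It passes from integer to complex $k$ by Carlson's theorem.

The simplest earlier proof I know is Dehaye's second one [D10], where formula (2) appears. It uses the dual Cauchy identity, Schur orthogonality, the hook-content formula, the Okounkov–Olshanski binomial theorem, and two further identities for shifted Schur functions. It treats only integer $k$, and it refers to [D08] for the denominator. It states the integrality of $X_r$ without a separate argument. Integrality is not visible in (2), whose weights are fractions.

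Snape [Sn] recently extended this approach to higher derivatives, again for integer $k$. Winn [W] and Forrester [F] use the Cauchy ensemble and multivariate hypergeometric functions. Convergence for real exponents is proved in [AKW, AGS] using Hua–Pickrell measures and interlacing arrays, and [AGS] gives an explicit formula for real $k$. For Painlevé representations see [BW].

### What is new

Theorem 1 is Dehaye's; the contribution here is the proof, which is all in Section 2. The logarithmic derivative of $Z_U$ at $0$ is a multiple of the trace of a matrix $B$. We average the whole tensor power $B^{\otimes r}$ and take the trace only afterwards. The averaged tensor satisfies a first-order recursion that does not involve $N$.

Solving the recursion gives a single product in the group algebra of $S_r$. Convergence, evenness, integrality, monicity and the degree are all read off from that product. The proof uses no Schur or shifted Schur functions, no characters of $\mathrm U(N)$, and no interpolation from integer $k$.

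Section 4, which is not needed for Theorem 1, uses the same product to prove a conjecture of [D08].

### Classical inputs

The Jucys–Murphy elements of $\mathbb Z[S_r]$ are $J_1=0$ and $J_j=(1\,j)+\dots+(j-1\;j)$. They commute, because $J_j$ commutes with $S_{j-1}$. We use two standard facts.

**(A)** The case $r=0$ [KS]: for $\operatorname{Re}2k>-1$, we have $N^{-k^2}\,\mathbb E|\det(I-U)|^{2k}\to g(k)$.

**(B)** [J, M] The regular representation of $S_r$ has a basis of joint eigenvectors of $J_1,\dots,J_r$. Each standard tableau of shape $\lambda\vdash r$ contributes $f_\lambda$ of these vectors. On them, $J_j$ acts by the content of the box containing $j$.

The appendix gives short proofs of (A) and of the part of (B) needed for (1).

The technique has precedents. Recursions by integration by parts appear in Aomoto's proof of Selberg's formula [Ao] and in the computation of inverse Wishart moments [GLM]. Jucys–Murphy elements are familiar in Weingarten calculus [N], and a product of the same form as (6) below occurs for Grassmannians in [CDM]. The count of poles in Step 4 is Dehaye's, phrased in terms of contents.

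## 2. Proof of Theorem 1

Write

$$
Z=Z_U(0)=\det(I-U),\qquad w=|Z|^{2k},\qquad B=(I-U^{-1})^{-1}.
$$

The matrix $B$ is defined almost surely. Directly from the definitions,

$$
B=-U(I-U)^{-1},\qquad B^*=I-B=-U^{-1}B,\qquad \frac{Z_U'(0)}{Z_U(0)}=-\mathrm i\operatorname{tr}B.\tag{3}
$$

Define an operator on $(\mathbb C^N)^{\otimes r}$ by

$$
T_r=\mathbb E\big[w\,B^{\otimes r}\big],\qquad\text{so that}\qquad \mathcal M_N(2k,r)=(-\mathrm i)^r\operatorname{tr}T_r .
$$

By Cramer's rule, each entry of $wB^{\otimes r}$ is $|Z|^{2k}Z^{-r}$ times a polynomial in the entries of $U$. The eigenangles have a bounded joint density, so $|Z|^s$ is integrable for $s>-1$. Hence $T_r$ exists and is holomorphic in $k$ for $\operatorname{Re}2k>r-1$.

Let $S_r$ act on $(\mathbb C^N)^{\otimes r}$ by permuting the factors. For a matrix $C$, let $C_j$ denote $C$ acting on the $j$-th factor.

### Step 1. The recursion

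**Lemma 2.** *For $r\ge1$ and $\operatorname{Re}2k>r-1$,*

$$
(2k-J_r)\,T_r=(k-J_r)\,(T_{r-1}\otimes I).\tag{4}
$$

*Proof.* Both sides are holomorphic in $k$, so we may assume that $2k$ is real and larger than $r$. Then $z\mapsto|z|^{2k}z^{1-r}$, extended by $0$ at the origin, is $C^1$ on $\mathbb R^2$. So $F=wB^{\otimes(r-1)}$ is a $C^1$ function on all of $\mathrm U(N)$.

For a skew-Hermitian matrix $A$, let $\partial F(U)=\frac{d}{dt}F(e^{tA}U)\big|_{t=0}$. Invariance of Haar measure gives $\mathbb E[\partial F]=0$. Where $Z\neq0$, (3) gives

$$
\partial B=-BU^{-1}AB=(I-B)AB,\qquad
\frac{\partial Z}{Z}=\operatorname{tr}(AB),\qquad
\frac{\partial\bar Z}{\bar Z}=\operatorname{tr}\big(A(B-I)\big).
$$

Thus $\partial w=kw\operatorname{tr}(A(2B-I))$, and the product rule yields

$$
\mathbb E\Big[w\Big(k\operatorname{tr}\big(A(2B-I)\big)+\sum_{j<r}(I-B_j)A_j\Big)B_1\cdots B_{r-1}\Big]=0.\tag{5}
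$$

This identity is complex-linear in $A$, so it holds for every matrix $A$.

Take $A$ to be the matrix unit $e_{ab}$, tensor (5) with $e_{ba}$ in the $r$-th factor, and sum over $a,b$. We have

$$
\sum_{a,b}\operatorname{tr}(e_{ab}C)\,e_{ba}=C,\qquad
\sum_{a,b}(e_{ab})_j(e_{ba})_r=(j\,r),\qquad
(I-B_j)\,(j\,r)=(j\,r)\,(I-B_r).
$$

The result is therefore

$$
\mathbb E\Big[w\big(k(2B_r-I)+J_r(I-B_r)\big)B_1\cdots B_{r-1}\Big]=0,
$$

which is (4). ∎

### Step 2. The limit

Put $u=2k$. Since $J_j$ is a sum of $j-1$ permutations and $|u|>r-1$, the element $u-J_j$ of $\mathbb C[S_r]$ is inverted by a geometric series. Define

$$
\Phi_r(u)=\prod_{j=1}^r\frac{u-2J_j}{u-J_j}
=\prod_{j=1}^r\Big(1-\sum_{m\ge1}\frac{J_j^m}{u^m}\Big).\tag{6}
$$

This element does not depend on $N$. Iterating (4) gives $T_r=2^{-r}\,\mathbb E[w]\,\Phi_r(u)$.

On $(\mathbb C^N)^{\otimes r}$, a permutation with $\ell$ cycles has trace $N^\ell$, and only the identity has $r$ cycles. Let $\tau$ denote the coefficient of the identity in an element of $\mathbb C[S_r]$, and put

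$$
R_r(u)=\tau\big(\Phi_r(u)\big).
$$

Then $N^{-r}\operatorname{tr}\Phi_r(u)\to R_r(u)$. By (A), the limit $\mathcal M(2k,r)$ exists and

$$
\mathcal M(2k,r)=(-\mathrm i/2)^r\,g(k)\,R_r(2k).\tag{7}
$$

### Step 3. The expansion at infinity

The coefficient of $u^{-m}$ in (6) is an integer combination of products of $m$ transpositions. For odd $m$, no such product is the identity. Hence

$$
R_r(u)\in 1+u^{-2}\,\mathbb Z[[u^{-2}]].\tag{8}
$$

### Step 4. The poles

The trace in the regular representation is $r!\,\tau$. So by (B), $R_r(u)$ is the right side of (2). It is thus a rational function whose poles are integers. It is even by (8), so we need only examine the points $u=a\ge0$.

Fix $\lambda\vdash r$. The number of its boxes of content $a$ is $m_a=\#\{i:\lambda_i\ge i+a\}$, and $m_0\ge m_1\ge\cdots$. In the term of (2) indexed by $\lambda$, the factor $u-a$ occurs $m_a$ times in the denominator.

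* If $a$ is even, this factor occurs $m_{a/2}\ge m_a$ times in the numerator. There is no pole.
* If $a$ is odd, note that $\lambda$ contains an $m_a\times(m_a+a)$ rectangle. So $m_a(m_a+a)\le r$, which means $m_a\le\alpha_a(r)$. In particular $m_a=0$ for $a\ge r$.

Therefore $X_r:=Y_rR_r$ is a polynomial. Now $Y_r$ is even and monic with integer coefficients. By (8), so is $X_r$, and it has the same degree. Together with (7), this proves Theorem 1. ∎

For example, $R_1=1$, $R_2=\frac{u^2-2}{u^2-1}$ and $R_3=\frac{u^2-4}{u^2-1}$, as in the tables of [D08].

## 3. The supplementary assertions of Dehaye's theorem

### Absolute moments

Let $V_U(\theta)=e^{\mathrm iN(\theta+\pi)/2}e^{-\mathrm i\sum_j\theta_j/2}Z_U(\theta)$. For an integer $h\ge1$, define $|\mathcal M|(2k,2h)$ and $|\mathcal V|(2k,2h)$ in the same way as $\mathcal M(2k,2h)$, replacing $Z_U'/Z_U$ by $|Z_U'/Z_U|$ and $|V_U'/V_U|$ respectively.

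Put $t=\operatorname{tr}B$. By (3), $\bar t=N-t$. At $\theta=0$ we therefore have

$$
|Z_U'/Z_U|^2=t(N-t),\qquad |V_U'/V_U|^2=|N/2-t|^2=-\tfrac14(2t-N)^2 .
$$

Expand the $h$-th powers and apply (7). With $D_r=\sum_{j=0}^r\binom rj(-1)^{r-j}R_j$, this gives

$$
|\mathcal M|(2k,2h)=\frac{g(k)}{4^h}\sum_{j=0}^h\binom hj(-1)^j2^{h-j}R_{h+j}(2k),\qquad
|\mathcal V|(2k,2h)=\frac{g(k)}{(-4)^h}\,D_{2h}(2k).\tag{9}
$$

For $j\le 2h$, the polynomial $Y_j$ divides $Y_{2h}$ in $\mathbb Z[u]$. By (8), as $u\to\infty$ the first sum tends to $(2-1)^h=1$, while $D_{2h}$ tends to $0$. It follows that:

* the first sum equals $\hat X_{2h}/Y_{2h}$, where $\hat X_{2h}\in\mathbb Z[u]$ is even and monic of degree $\deg Y_{2h}$;
* $Y_{2h}D_{2h}$ is an even polynomial in $\mathbb Z[u]$ of smaller degree.

This is Dehaye's theorem on absolute moments.

### Determinantal forms

Since $R_r$ is even, (1) and (2) give

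$$
\frac{\mathrm i^r}{r!}\mathcal M(2k,r)=g(k)\sum_{\lambda\vdash r}\Big(\frac{f_\lambda}{r!}\Big)^2\prod_{\square\in\lambda}\frac{k+c(\square)}{2k+c(\square)}.\tag{10}
$$

Let $\lambda$ have Frobenius coordinates $(p_1,\dots,p_d\mid q_1,\dots,q_d)$. We use the classical formulas [Mac, Ch. I]

$$
\frac{f_\lambda}{r!}=\det\Big[\frac1{p_i!\,q_j!\,(1+p_i+q_j)}\Big]=\det\Big[\frac1{(\lambda_i-i+j)!}\Big],
\qquad
s_\lambda(1^k)=\frac{f_\lambda}{r!}\prod_{\square\in\lambda}(k+c(\square)).
$$

The $i$-th diagonal hook of $\lambda$ has contents $-q_i,\dots,p_i$. So the summand in (10) equals

$$
\det\Big[\frac1{p_i!\,q_j!\,(1+p_i+q_j)}\Big]^2\;\prod_{i=1}^d\frac{\Gamma(2k-q_i)\,\Gamma(k+p_i+1)}{\Gamma(k-q_i)\,\Gamma(2k+p_i+1)} .
$$

This is Dehaye's first form. His variants of it arise by moving gamma factors into the rows and columns of the determinants.

His second form uses Macdonald's ninth variation of the Schur function. Removing row and column factors from its defining determinant gives

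$$
\tilde s^{(2k)}_\lambda:=\det\Big[\frac{\Gamma(2k-j+1)}{\Gamma(2k+\lambda_i-i+1)\,(\lambda_i-i+j)!}\Big]
=\frac{f_\lambda}{r!}\prod_{\square\in\lambda}\frac1{2k+c(\square)} .
$$

So the summand in (10) also equals $\tilde s_\lambda^{(2k)}s_\lambda(1^k)$, as stated in [D08].

## 4. Dehaye's conjecture on the numerators

Dehaye conjectured exact normalisations for both absolute moments [D08, §6]. The assertion for $|\mathcal M|$ is that $\hat X_{2h}$ is monic, which was shown above. The assertion for $|\mathcal V|$ is the following.

**Theorem 3.** *For $h\ge1$,*

$$
|\mathcal V|(2k,2h)=\frac{(2h)!}{h!\,2^{3h}}\;g(k)\,\frac{\tilde X_{2h}(2k)}{Y_{2h}(2k)},
$$

*where $\tilde X_{2h}$ is monic, has integer coefficients, and has degree $\deg Y_{2h}-2h$.*

The leading coefficient and the degree were announced without proof in [D10, §7]. I know of no earlier proof of integrality in this normalisation. The argument uses standard ideas from the enumeration of branched covers.

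**Lemma 4.** *Define $a_n$ by $\sum_{r\ge0}R_rz^r/r!=\exp\sum_{n\ge1}a_nz^n/n$. Then $a_n\in u^{2-2n}\,\mathbb Z[[u^{-1}]]$.*

*Proof.* Put $x=-1/u$. For $\sigma\in S_r$, let $|\sigma|$ be $r$ minus the number of cycles of $\sigma$. Induction on $r$ gives Jucys's identity

$$
\Omega(x):=\prod_{j=1}^r(1+xJ_j)=\sum_{\sigma\in S_r}x^{|\sigma|}\sigma .
$$

For $m\in\mathbb Z$, put $R_r^{(m)}=\tau\big(\Omega(2x)\Omega(x)^m\big)$, and define $a_n^{(m)}$ from these series as in the statement. Then $a_n=a_n^{(-1)}$.

Since $\Omega^m=\sum_l\binom ml(\Omega-1)^l$, each coefficient in $x$ of $R_r^{(m)}$ is a polynomial in $m$. The same then holds for $a_n^{(m)}$. A polynomial that is integer-valued, or zero, at all integers $m\ge0$ has the same property at $m=-1$. So it suffices to show that $a_n^{(m)}\in x^{2n-2}\mathbb Z[x]$ for $m\ge0$.

For such $m$, $R_r^{(m)}$ is the sum of the weights $2^{|\sigma_0|}x^{|\sigma_0|+\dots+|\sigma_m|}$ over all tuples in $S_r$ with $\sigma_0\cdots\sigma_m=1$. The weight is multiplicative over the orbits of the group generated by the tuple. By the exponential formula, $(n-1)!\,a_n^{(m)}$ is the corresponding sum over transitive tuples in $S_n$.

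The group $S_{n-1}$ acts on these tuples by simultaneous conjugation and preserves weights. The action is free, because a permutation that fixes a point and commutes with a transitive group is the identity. Hence $a_n^{(m)}\in\mathbb Z[x]$.

Finally, take a transitive tuple and write each $\sigma_i$ as a product of $|\sigma_i|$ transpositions. Multiply all these transpositions one at a time. Each step either merges two cycles of the partial product or splits one. Viewed as edges, the transpositions form a connected graph on $n$ vertices. So $n-1$ of them join two components of the graph formed by their predecessors, and these steps are merges. The final product is the identity, so there are as many splits as merges. Thus $\sum_i|\sigma_i|\ge2n-2$. ∎

*Proof of Theorem 3.* We have $a_1=1$ and $a_2=R_2-1=-1/(u^2-1)$. Hence

$$
\sum_{r\ge0}D_r\frac{z^r}{r!}=e^{-z}\sum_{r\ge0}R_r\frac{z^r}{r!}=\exp\sum_{n\ge2}a_n\frac{z^n}n .
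$$

By (7), $g(k)D_r(2k)=\lim N^{-k^2-r}\,\mathbb E[w(2t-N)^r]$. The map $U\mapsto U^{-1}$ preserves $w$ and Haar measure, and it changes the sign of $2t-N$. So $D_r=0$ for odd $r$, and therefore $a_n=0$ for odd $n\ge3$.

Substituting $y=z^2/2$ gives

$$
\sum_{h\ge0}\frac{D_{2h}}{(2h-1)!!}\,\frac{y^h}{h!}=\exp\sum_{j\ge1}2^{j-1}a_{2j}\frac{y^j}j .
$$

Write $\ell(\gamma)$ for the length of a cycle $\gamma$. The exponential formula for permutations yields

$$
\frac{D_{2h}}{(2h-1)!!}=\sum_{\pi\in S_h}\ \prod_{\text{cycles }\gamma\text{ of }\pi}2^{\ell(\gamma)-1}a_{2\ell(\gamma)} .
$$

The identity contributes $a_2^h=(-1)^h(u^2-1)^{-h}$. By Lemma 4, a permutation with $b<h$ cycles contributes an element of $u^{2b-4h}\mathbb Z[[u^{-1}]]$. Therefore

$$
\frac{(-1)^hD_{2h}}{(2h-1)!!}\in u^{-2h}\big(1+u^{-1}\mathbb Z[[u^{-1}]]\big).
$$

So the polynomial $\tilde X_{2h}=(-1)^hY_{2h}D_{2h}/(2h-1)!!$ is monic and integral, of degree $\deg Y_{2h}-2h$. Now apply (9) and $(2h-1)!!/4^h=(2h)!/(h!\,2^{3h})$. ∎

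## Appendix. The two classical inputs

Nothing here is new. The proofs are included to show that the quoted facts are elementary.

**Proof of (A),** by the splitting idea of [BHNY]. Write $U=\begin{pmatrix}a&b\\c&D\end{pmatrix}$ with $a$ a scalar, and put $U'=D+c(1-a)^{-1}b$. Then $\det(I-U)=(1-a)\det(I-U')$.

If $x=(1-a)^{-1}by$, then $U$ maps $(x,y)$ to $(x,U'y)$. So $U'$ is unitary. Multiplying $U$ on the left by $1\oplus W$, with $W\in\mathrm U(N-1)$, fixes $a$ and replaces $U'$ by $WU'$. Hence $U'$ is Haar distributed and independent of $a$.

The law of $a$ is rotation invariant, and $\mathbb E|a|^{2m}=m!\,\Gamma(N)/\Gamma(N+m)$. For $k>0$, the binomial series and Gauss's summation formula give

$$
\mathbb E|1-a|^{2k}=\sum_{m\ge0}\binom km^2\frac{m!\,\Gamma(N)}{\Gamma(N+m)}=\frac{\Gamma(N)\Gamma(N+2k)}{\Gamma(N+k)^2}.
$$

By induction on $N$ and holomorphy in $k$, for $\operatorname{Re}2k>-1$,

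$$
\mathbb E|\det(I-U)|^{2k}=g(k)\,\frac{G(N+1)\,G(N+2k+1)}{G(N+k+1)^2}.
$$

The last fraction is asymptotic to $N^{k^2}$, by the Stirling formula for $G$. ∎

**Proof of the part of (B) needed for (1).** The $J_j$ commute and are Hermitian in the regular representation, so they are simultaneously diagonalisable. The multiplicities matter only for the explicit weights in (2). For the bound on the poles in Step 4, it is enough that every joint eigenvalue lists the contents of some Young diagram. We prove this by induction, using the resolvent formula for Kerov's transition measure (compare [Bi]).

For large $x$, let $Q_n=(x-J_n)^{-1}$, and let $s=(n\;\,n+1)$. The relation $J_{n+1}s=sJ_n+1$ gives $Q_{n+1}s=sQ_n+Q_nQ_{n+1}$. Using this twice,

$$
Q_{n+1}=sQ_ns+Q_nsQ_n+Q_n^2Q_{n+1}.
$$

Let $P_n\in\mathbb C[S_n]$ be the part of $Q_{n+1}$ supported on permutations that fix $n+1$. Keeping only such permutations in the last identity gives $P_n=P_{n-1}+Q_n^2P_n$. Since $P_0=1/x$,

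$$
P_n=\frac1x\prod_{j\le n}\frac{(x-J_j)^2}{(x-J_j)^2-1}.
$$

Suppose that the joint eigenvalue $(c_1,\dots,c_n)$ lists the contents of a diagram $\lambda$. Let $e\in\mathbb C[S_n]$ be its spectral projection. Split $e=\sum_ce_c$ into nonzero projections according to the eigenvalue $c$ of $J_{n+1}$. Each $\tau(e_c)$ is positive, being a normalised rank. The equality $\tau(eQ_{n+1})=\tau(eP_n)$ reads

$$
\sum_c\frac{\tau(e_c)}{x-c}=\frac{\tau(e)}x\prod_{j\le n}\frac{(x-c_j)^2}{(x-c_j-1)(x-c_j+1)} .
$$

So every $c$ that occurs is a pole of the right side. That is, $c$ is an integer with $m_{c-1}+m_{c+1}+\delta_{c,0}>2m_c$, where $m_c$ counts the boxes of $\lambda$ of content $c$.

The numbers $m_c$ drop by $0$ or $1$ at each step away from $c=0$. For $c>0$ the inequality therefore says that $m_{c-1}=m_c+1$ and $m_{c+1}=m_c$, and the case $c<0$ is symmetric. For $c=0$ it says that $m_{-1}=m_0=m_1$. In each case this is exactly the condition that a box of content $c$ can be added to $\lambda$. ∎
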